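# Five-colorable toroidal graphs are five-choosable: a proof without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák and Moreno Peñarrubia determined, by a large computer enumeration, the minimal non-5-choosable toroidal graphs that contain a cyclic system of non-contractible triangles of spacing at most four. We give a short proof by hand. It does not need the triangles: every 5-colorable toroidal graph has Alon–Tarsi number at most 5, and is therefore 5-choosable.

## 1. Introduction

Write $+$ for the join of graphs. Let $T_{11}$ be the cube of the 11-cycle. Let $H_7$ be the Moser spindle: two copies of $K_4$ minus an edge, glued at a vertex of degree two, with an edge between the other two vertices of degree two.

**Theorem A** (Thomassen [12]). *The 6-critical toroidal graphs are $K_6$, $C_3+C_5$, $K_2+H_7$ and $T_{11}$. Thus a toroidal graph is 5-colorable if and only if it contains none of them.*

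A graph is *critical for 5-choosability* if it is not 5-choosable but all its proper subgraphs are. Only finitely many such graphs embed in any fixed surface [10]. On the torus, 5-choosability was known for many 6-regular triangulations [5, 11].

The best previous result towards a characterization is due to Dvořák and Moreno Peñarrubia [6, Theorem 1]. It concerns toroidal graphs containing a cyclic system of non-contractible triangles of spacing at most four. Such a graph is critical for 5-choosability if and only if it is one of the four graphs above. Their proof, the only one we know of, enumerates over $2\cdot10^8$ plane graphs in 113 hours, and then glues and tests them. They conjectured that the hypothesis on triangles is unnecessary.

We prove their theorem and this conjecture together, without a computer.

### The result

Graphs may have parallel edges but no loops, and degrees count edges. The *graph polynomial* of $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign. Call $G$ **good** if $P_G\neq0$ in
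$$A=\mathbb Q[x_v:v\in V(G)]\,/\,(x_v^5:v\in V(G)).$$
This says that the Alon–Tarsi number of $G$ is at most 5. By the Alon–Tarsi theorem [2], good graphs are 5-choosable.

**Main Theorem.** *Every 5-colorable toroidal graph is good.*

**Corollary.** *A toroidal graph is critical for 5-choosability if and only if it is $K_6$, $C_3+C_5$, $K_2+H_7$ or $T_{11}$.*

*Proof.* By the Main Theorem, 5-colorability and 5-choosability coincide for toroidal graphs. They therefore have the same minimal obstructions, which Theorem A lists. ∎

Besides the Alon–Tarsi theorem and Theorem A, which concerns only ordinary coloring, we quote one coloring result. It is the polynomial version of Thomassen's short induction for planar graphs.

**Theorem B** (Zhu [13]). *The polynomial of a simple plane graph has a monomial with nonzero coefficient in which the vertices of the outer face have exponent at most 2, and all other vertices have exponent at most 4.*

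### The idea

We follow the contraction proof of the five color theorem (see Kainen [8]). In a 5-coloring, two neighbors of a vertex of degree five have the same color. Identifying them gives a smaller graph that is still 5-colorable. This step is not available for lists, but Lemma 2 shows that it is available for the graph polynomial.

Graphs with few colorings are handled by Lemma 3. The link between unique colorings and choosability is known from Akbari, Mirrokni and Sadjad [1] and Hefetz [7]. What Lemma 3 adds is a slack of six, which is the amount the torus requires. The count in Lemma 4 is in the spirit of the deficiency bounds of Postle and Thomas [9].

Throughout, $n$ and $m$ denote the numbers of vertices and edges of $G$.

## 2. Three algebraic lemmas

We sometimes designate two non-adjacent vertices $p,q$ as *poles*. In that case we include the extra factor $x_p^4x_q^4$ in $P_G$. The poles behave like precolored vertices.

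Let $X$ be a nonempty set of non-poles. For $v\in X$, let $d_X(v)$ be the number of edges from $v$ to $V(G)\setminus X$. Call $X$ **removable** if $P_{G[X]}\prod_{v\in X}x_v^{d_X(v)}\ne0$ in $A$.

**Lemma 1.** *If $X$ is removable and $G-X$ is good, then $G$ is good. A non-pole of degree at most 4 is removable. So is an induced even cycle, possibly of length 2, of non-poles of degree at most 5.*

*Proof.* The part of $P_G$ of highest degree in the variables of $X$ is
$$\pm P_{G-X}\cdot\Big(P_{G[X]}\prod_{v\in X}x_v^{d_X(v)}\Big).$$
The two factors are nonzero in $A$ and involve disjoint sets of variables, so their product is nonzero. The claim about a single vertex is immediate. In the polynomial of an even cycle, the product of all the variables has coefficient $\pm2$, which gives the last claim. ∎

In formulas we now often write $v$ for $x_v$. Let $h_k$ be the sum of all monomials of degree $k$ in its arguments. For any list of variables $Y$,
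$$h_k(Y,w)-h_k(Y,c)=(w-c)\,h_{k-1}(Y,c,w).\tag{1}$$
In particular, $(w-c)h_4(c,w)=w^5-c^5=0$ in $A$.

**Lemma 2 (identification).** *Let $u,w$ be distinct non-adjacent non-poles. Let $S$ consist of one common neighbor of $u$ and $w$, or of two adjacent common neighbors. Form $G'$ by deleting one edge from $w$ to each vertex of $S$, and then identifying $u$ with $w$, keeping all other edges. If $G'$ is good, then $G$ is good.*

We call this *identifying $u$ and $w$ across $S$*. It lowers the degree of each vertex of $S$ by one.

*Proof.* Write $P_G=Q\prod_{c\in S}(w-c)$. We first show that $h_4(u,w)Q$ is a multiple of $P_G$ in $A$.

Take $c\in S$. Since $u-c$ divides $Q$, we have $h_4(u,c)Q=0$. By (1),
$$h_4(u,w)Q=(w-c)\,h_3(u,c,w)\,Q.$$
This suffices if $S=\{c\}$. If $S=\{c,d\}$, then $(u-c)(u-d)(c-d)$ divides $Q$. As $(c-d)h_3(u,c,d)=h_4(u,c)-h_4(u,d)$, we get $h_3(u,c,d)Q=0$. Using (1) again,
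$$h_4(u,w)Q=(w-c)(w-d)\,h_2(u,c,d,w)\,Q.$$

Finally, the coefficient of $w^4$ in $h_4(u,w)Q$ is $Q|_{w=u}=\pm P_{G'}\ne0$. Hence $P_G\neq0$. ∎

A *prohibition* is a pair $(v,c)$ that forbids the color $c\in\{1,\dots,5\}$ at the vertex $v$.

**Lemma 3 (isolation).** *Let $G$ have no poles. Suppose that some set of at most $4n-m+6$ prohibitions is obeyed by exactly one proper 5-coloring $\varphi$. Then $G$ is good.*

*Proof.* Repeat prohibitions until there are exactly $4n-m+6$. Let $R=\prod(x_v-t_c)$, with one factor for each prohibition $(v,c)$. Then $P_GR$ is homogeneous of degree $4n+6$ in the variables $x,t$.

For an ordering $t=(t_1,\dots,t_5)$ of the set $\mu_5$ of fifth roots of unity, put
$$g(t)=5^{-n}\sum_{x\in\mu_5^{V(G)}}P_G(x)R(x,t)\prod_v x_v .$$
Let $\zeta$ be a primitive fifth root of unity, and let $\nu$ be the valuation of $\mathbb Q(\zeta)$ at the prime $1-\zeta$. Then $\nu(5)=4$, and the difference of two distinct fifth roots of unity has valuation 1. The only nonzero term of the sum has $x_v=t_{\varphi(v)}$ for all $v$. So for every ordering $t$,
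$$\nu(g(t))=(4n+6)-4n=6.\tag{2}$$

On the other hand, $g(t)$ is the sum of the coefficients in $P_GR$ of those $x$-monomials whose exponents are all congruent to 4 modulo 5. These monomials have degree $4n$ or $4n+5$. Suppose $G$ is not good. Then the only one of degree $4n$, namely $\prod x_v^4$, has coefficient zero. Hence $g(t)=\sum_c k_ct_c$, with integers $k_c$ that do not depend on the ordering.

Exchanging $t_c$ and $t_d$ changes $g$ by $\pm(k_c-k_d)(t_c-t_d)$. By (2), $\nu(k_c-k_d)\ge5$, so 25 divides the integer $k_c-k_d$. Since $\sum t_c=0$, we have $g(t)=\sum_c(k_c-k_1)t_c$, which has valuation at least 8. This contradicts (2). ∎

To apply Lemma 3 to a 5-colorable graph, we *fix* its vertices one at a time. To fix $v$, choose a color that $v$ has in some surviving coloring, and prohibit the other colors that it has in surviving colorings. The *cost* is the number of prohibitions used. If $v$ is adjacent to all vertices of an already fixed $k$-clique, it costs at most $4-k$.

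## 3. Drawn graphs

We consider graphs drawn on the torus with no poles, and graphs drawn on the sphere with two poles. A **cell** is a face of a subgraph that is an open disc and contains no pole. Its *length* is the length of its boundary walk. The graph is **admissible** if no 2-cycle bounds a cell. In particular, simple graphs are admissible.

For admissible graphs, Euler's formula gives the usual bounds:

- On the torus, $m\le3n$. On the sphere, $m\le 3n-6$ if $n\ge3$. In both cases equality holds exactly for triangulations.
- A cell of length $\ell\ge3$ that contains $k$ vertices contains at most $3k+\ell-3$ edges.

**Lemma 4.** *Let $G$ be admissible, and let $X\neq\emptyset$ be the set of all vertices inside some cells that are faces of one subgraph. Suppose no subset of $X$ is removable. Then at least $3|X|+2$ edges meet $X$. If $|X|\ge2$, at least $3|X|+3$ edges meet $X$, and equality implies that $X$ contains two adjacent vertices of degree 5.*

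*Proof.* We list the vertices of $X$ one at a time, so that each has at least three edges to vertices that are outside $X$ or already listed.

Suppose we get stuck with a nonempty unlisted set $Y$, so that $d_Y\le2$ on $Y$. Every listed vertex is joined to the boundary of its cell by a path avoiding $Y$. In each cell, therefore, $Y$ induces a simple plane graph whose outer face contains all vertices with $d_Y>0$. By Theorem B, $Y$ is removable, a contradiction.

So the listing can be completed, and each vertex contributes at least three new edges. All vertices of $X$ have degree at least 5, and $G[X]$ is simple. Thus the last vertex contributes at least five edges, and the one before it at least four. These two bounds are both attained only if the two vertices are adjacent and have degree 5. ∎

Comparing Lemma 4 with Euler's bound for a cell gives the following fact.

> **(∗)** In an admissible graph with no removable set, a cell of length at most 4 contains no vertex. Hence it is a face, or it is divided by a single diagonal into two triangular faces.

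For a vertex $v$ of degree 5, let $u_1,\dots,u_5$ be the other ends of its edges in cyclic order, starting anywhere.

**Lemma 5.** *Let $G$ be admissible with no removable set, and let $v$ be a non-pole of degree 5. Suppose $u_1,u_3$ are distinct non-adjacent non-poles. Then identifying $u_1$ with $u_3$ in $G-v$, and deleting at most one edge, gives an admissible graph $G'$ such that $G$ is good if $G'$ is good.*

*Proof.* Delete the second, fourth and fifth edges at $v$, and contract the path $u_1vu_3$. A 2-cycle that now bounds a cell comes from a cell of $G$ bounded by a 4-cycle $u_1vu_3z$. That cell contains either the edge $vu_2$, or both $vu_4$ and $vu_5$. By (∗), it consists of the two triangular faces at $vu_2$, and $z=u_2$.

So there is at most one such 2-cycle. If there is one, delete one of its edges and put $S=\{v,u_2\}$. Otherwise put $S=\{v\}$. The resulting graph $G'$ is admissible. It is also obtained by identifying $u_1$ and $u_3$ across $S$ and then removing $v$, which by then has degree 4. Apply Lemmas 1 and 2. ∎

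**Lemma 6.** *Every admissible graph on the sphere with two poles is good.*

(For simple graphs with no 3- or 4-cycle separating the poles, the corresponding list-coloring statement is in [4].)

*Proof.* Take a counterexample with fewest vertices and, subject to this, most edges. It has no removable set, so all non-poles have degree at least 5.

Let $v$ be a non-pole of degree 5 with at most one edge to the poles. We claim that, for a suitable starting point, $u_1=u_3$ and $u_2$ is a pole.

First, consecutive $u_i$ are distinct. Otherwise two consecutive edges at $v$ form a 2-cycle, and the side of it that contains no edge at $v$ contains a pole. We could then join $v$ across a face to a vertex strictly inside that side. This creates no new 2-cycle, so it gives a counterexample with more edges.

Suppose all five $u_i$ are distinct. We may assume that $u_1,\dots,u_4$ are non-poles. By planarity, $u_1u_3$ and $u_2u_4$ are not both edges, so Lemma 5 contradicts minimality.

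We may therefore assume $u_1=u_3$. The corresponding 2-cycle separates $u_2$ from $u_4$ and $u_5$, at least one of which is a non-pole. If $u_2$ were a non-pole, Lemma 5 would apply again. This proves the claim.

In particular, every non-pole of degree 5 is adjacent to a pole. Let $n_5$ be the number of these vertices, and let $D$ be the sum of the degrees of the poles. Then
$$D\le 6(n-2)-(2m-D)=\sum_{v\text{ non-pole}}(6-\deg v)\le n_5\le D .$$
Equality holds throughout. So $G$ is a triangulation, and every neighbor of a pole has degree 5 and exactly one edge to the poles.

Apply the claim to such a neighbor $v$. Since $G$ is a triangulation, $u_1$ is adjacent to the pole $u_2$, so it also has degree 5. Now $\{v,u_1\}$ induces a removable 2-cycle, a contradiction. ∎

## 4. Proof of the Main Theorem

We prove that every admissible 5-colorable graph on the torus is good. Let $G$ be a counterexample with fewest vertices and, subject to this, most edges. By Lemma 1, $G$ has no removable set. Hence it is connected, has minimum degree at least 5, and satisfies (∗).

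Every face of $G$ is a disc. Otherwise some non-contractible simple closed curve avoids $G$. Cut along it and shrink the two boundary circles to isolated poles. Lemma 6 then shows that $G$ is good.

### Step 1. Every vertex of degree 5 lies on a non-triangular face

Suppose $v$ has degree 5 and all faces at $v$ are triangles. Then consecutive $u_i$ are adjacent. Take a 5-coloring of $G$. It uses at most four colors on $u_1,\dots,u_5$, so we may assume that $u_1$ and $u_3$ have the same color. If $u_1\ne u_3$, the graph $G'$ of Lemma 5 is 5-colorable. It is then good by minimality, and so is $G$, a contradiction.

So let $u=u_1=u_3$ and $w=u_2$. Each of the two faces at $vw$ has an edge joining $u$ and $w$. These two edges are different, since otherwise $w$ would have degree 2. Let $G^-$ be $G-v$ with one of them deleted. We claim that
$$u^4P_{G^-}\ne0\quad\text{in }A.\tag{3}$$

Cut the torus along the non-contractible 2-cycle on $u$ and $v$, and shrink each boundary circle to a pole. This turns $G^-$ into a graph $F$ on the sphere, in which $u$ is split into two non-adjacent poles.

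Suppose a 2-cycle $Z$ of $F$ bounds a cell. Since $G$ is admissible, $Z$ passes through a pole, and the corresponding cell of $G$ has a boundary walk $uvuz$ of length 4. This cell contains either $vw$, or both $vu_4$ and $vu_5$. By (∗), it consists of the two faces at $vw$. But then $Z$ uses the deleted edge, which is impossible. So $F$ is admissible. By Lemma 6, $P_{G^-}$ has a monomial with exponent 0 at $u$ and all exponents at most 4. This proves (3).

Now let $f(T)=\prod_{i=1}^5(T-u_i)$, so that $P_G=\pm f(v)P_{G-v}$. Since $P_G=0$ in $A$, comparing coefficients of $1,v,\dots,v^4$ gives
$$(f(T)-T^5)\,P_{G-v}=0\quad\text{in }A[T].$$
Reduce this modulo the monic factor $(T-u)^2(T-w)$ of $f$. In the remainder of $T^5$, the coefficient of $T^2$ is $h_3(u,u,w)$. Hence $h_3(u,u,w)P_{G-v}=0$. Using (1) and the fact that $u-w$ divides $P_{G^-}$, we get
$$0=(u-w)\,h_3(u,u,w)\,P_{G^-}=\big(5u^4-h_4(u,w)\big)P_{G^-}=5u^4P_{G^-}.$$
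This contradicts (3).

### Step 2. $G$ is a triangulation

Suppose a face $\Delta$ has length at least 4. Then $m\le3n-1$, so Lemma 3 allows a total cost of $n+7$.

The boundary of $\Delta$ does not alternate between just two vertices. Otherwise $\Delta$ would be a face of the subgraph formed by the edges between those two vertices. At most two such edges leave no disc face. By admissibility, three leave a single hexagon, four leave two quadrilaterals, and a fifth is impossible. Either $\Delta$ is the hexagon or (∗) applies to both quadrilaterals. So this subgraph would be all of $G$, contrary to the minimum degree.

Thus $\Delta$ has consecutive vertices $x,w,y$ with $x\ne y$. For any such triple, draw a new edge $xy$ in $\Delta$, cutting off the corner at $w$, and call the result $G^+$.

The graph $G^+$ is admissible. Otherwise the path $xwy$ and an old edge $xy$ would bound a cell. By (∗) this cell would be a face, different from $\Delta$, and $w$ would have degree 2.

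Since $P_G$ divides $P_{G^+}$, the graph $G^+$ is not good. By the choice of $G$, it is not 5-colorable. We have shown:

> **(∗∗)** Two vertices that are two steps apart along $\Delta$ have the same color in every 5-coloring of $G$.

By Theorem A, $G^+$ contains one of the four 6-critical graphs, say $H$, and $H$ uses the new edge $xy$. As $H$ is connected and non-planar, its faces are discs. Put $X=V(G)\setminus V(H)$, and apply Lemma 4 in $G^+$, which has at most $3n$ edges. In each case below we fix $H-y$ first. By (∗∗), $y$ then costs nothing.

*Suppose $H=K_6$.* At most $3|X|+3$ edges meet $X$. If $|X|\ge2$, then $G^+$ is a triangulation and $X$ contains two adjacent vertices of degree 5. The only non-triangular face of $G$ is then the quadrilateral $\Delta$. By Step 1, these two vertices are its corners other than $x$ and $y$. Since they are adjacent, this contradicts (∗∗).

So $|X|\le1$. The graph $H-y=K_5$ costs at most 10, and the total cost is at most $10+4|X|\le n+7$.

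*Suppose $H\ne K_6$.* Then $H$ has at least $3|V(H)|-1$ edges, so $X=\emptyset$. Order $H-y$ as follows.

- If $H=T_{11}$, follow the 11-cycle, starting just after $y$.
- Otherwise $H=K_2+M$, where $M$ is the wheel $K_1+C_5$ or the spindle $H_7$. If $y\in M$, take the $K_2$ first. Then take the connected graph $M-y$ in an order in which each vertex but the first has an earlier neighbor in $M-y$.
- If $y$ is in the $K_2$, take its other vertex first. For the wheel, continue with the hub and then go around the rim. For the spindle, continue with the shared vertex, and then take the two copies of $K_4$ minus an edge in turn, each with its far vertex last.

In each order the first four vertices form a $K_4$. Every later vertex is adjacent to all of an earlier triangle, except for one vertex of the spindle, which is adjacent to both ends of an earlier edge. The total cost is at most $4+3+2+(n-4)+1=n+6$.

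In both cases Lemma 3 shows that $G$ is good, a contradiction. The same orders show a fact we use below: **each of the four 6-critical graphs still contains $K_4$ after any one vertex is deleted.**

### Step 3. Six-regular triangulations

By Steps 1 and 2, $G$ is a triangulation of minimum degree at least 6. Since $m=3n$, it is 6-regular, and Lemma 3 allows a cost of $n+6$.

Making every face equilateral gives a flat torus. So $G$ is the quotient of the triangular lattice by a group $\Lambda$ of translations (compare [3]). Take the lattice to be $\mathbb Z^2$, with edge vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$.

Under the symmetries of the lattice, each vector is equivalent to some $(a,b)$ with $a\ge b\ge0$. We call this its *type*; its length in the graph metric is $a+b$. Call a nonzero vector *short* if its length is at most 3. As $G$ has no loops, a short vector of $\Lambda$ has type $(1,1)$, $(2,1)$, $(3,0)$ or $(2,0)$. Up to symmetry, the following six cases are therefore exhaustive.

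Let the *row* $R_i$ be the image of $\mathbb Z\times\{i\}$, and let $s$ be the number of distinct rows.

**Case 1: $(1,1)\in\Lambda$.** The vertex set is $\mathbb Z_n$. For each $i$ there are two edges $\{i,i+1\}$ and one edge $\{i,i+2\}$. Let $J$ be the 4-regular graph with one edge of each kind for each $i$. Then $P_G$ divides $P_J^2$.

Since $P_J(x)=\pm P_J(1/x)\prod x_v^4$, the coefficient of $\prod x_v^4$ in $P_J^2$ is, up to sign, the sum of the squares of the coefficients of $P_J$. This is nonzero, so $G$ is good.

**Case 2: $(2,1)\in\Lambda$.** The vertex set is $\mathbb Z_n$, with edge differences $1,2,3$. Fixing the vertices in cyclic order costs at most $4+3+2+(n-3)=n+6$. So $G$ is good.

**Case 3: $(3,0)\in\Lambda$.** The rows are triangles. Fix them in order. The first costs at most 9, and we show that each later row costs at most 3.

Say the previous row has colors $1,2,3$. Then the colors available at the three vertices of the next row are $\{1,4,5\}$, $\{2,4,5\}$ and $\{3,4,5\}$. Choose a surviving coloring that uses as many of the colors $4,5$ on this row as possible. Fix the vertices that have these colors in it. The first such vertex, if any, costs at most 2, and the second at most 1. By maximality, the rest of the row is then determined.

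The total cost is at most $9+3(s-1)=n+6$, so $G$ is good.

**Case 4: $(2,0)\in\Lambda$; or $(4,0)\in\Lambda$ and $\Lambda$ has no short vector.** Suppose first that $s\le3$. Then $\Lambda$ contains a short vector $(j,s)$ with $-3\le j\le0$, so we are in the case $(2,0)\in\Lambda$. Any two of the $n=2s$ vertices are adjacent. Since $G$ is 5-colorable, $n\le4$, and fixing all vertices costs at most $n+6$.

Now let $s\ge4$. The rows are induced even cycles, and $R_1$ and $R_{-1}$ are distinct and non-adjacent. For each even $j$, modulo the row length, identify $(j,1)$ with $(j+1,-1)$ across $\{(j,0),(j+1,0)\}$. Then remove, in order:

1. the cycle $R_0$, whose vertices now have degree 5;
2. the unmerged vertices of $R_1$, which now have degree 4;
3. the cycle $R_2$, whose vertices now have degree 5;
4. the unmerged vertices of $R_3,\dots,R_{s-1}$, row by row, each of degree at most 4 at its turn.

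Only one or two isolated vertices remain. By Lemmas 1 and 2, $G$ is good.

**Case 5: $(3,1)\in\Lambda$ and $\Lambda$ has no short vector.** Here $G$ is a simple graph on $\mathbb Z_n$ with edge differences $1,3,4$. Each of $1,\dots,12$ is a sum of at most three of these numbers, with repetition allowed, so $n\ge13$.

Identify $4$ with $-1$ across $\{0,3\}$, and $5$ with $-2$ across $\{1,2\}$. Both pairs are non-adjacent because $n\geq 13$. The vertices $0,1,2,3$ now have degree 5 and induce a 4-cycle, so we remove them. Then remove
$$6,\ 7,\ 10,\ 9,\ 8,\quad\text{followed by}\quad 11,12,\dots,n-3 .$$
Each has lost at least two neighbors by its turn. The two merged vertices remain, joined by at most four edges, so they are removable as well. By Lemmas 1 and 2, $G$ is good.

**Case 6: $\Lambda$ has no short vector and no vector of type $(4,0)$ or $(3,1)$.** Now $G$ is simple and every neighborhood is an induced hexagon. In particular, $G$ contains no $K_4$.

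Let $o=(0,0)$, and let $C$ be the hexagon around it. Put
$$z_1=(1,1),\qquad z_2=(-2,1),\qquad z_3=(1,-2).$$
These points lie opposite $o$ across three alternate edges of $C$. Their differences have type $(3,0)$, and a vector within distance one of such a difference is short or has type $(4,0)$ or $(3,1)$. Each $z_i$ is at distance 2 from $o$ and at distance at most 3 from every vertex of $C$. Hence, in $G$, the vertices $o,z_1,z_2,z_3$ are distinct, pairwise non-adjacent, and not on $C$.

Identify each $z_i$ in turn with $o$, across its edge of $C$. Every vertex of $C$ now has degree 5, so we remove $C$. Call the result $G'$.

We can draw $G'$ on the torus by deleting the vertices of $C$ from $G$ and contracting the three straight segments from $o$ to the $z_i$. Every 2-cycle of $G'$ comes from a path of length two between some $z_i$ and $z_j$. If the 2-cycle bounded a disc, this path would lift to a lattice path of length two between $z_i$ and $z_j$. Their distance is 3, so this is impossible, and $G'$ is admissible.

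Deleting the merged vertex from $G'$ leaves a subgraph of $G$, which has no $K_4$. By the fact at the end of Step 2, $G'$ contains none of the four 6-critical graphs. So $G'$ is 5-colorable by Theorem A, and good by minimality. By Lemmas 1 and 2, $G$ is good.

In every case $G$ is good, contrary to its choice. This proves the Main Theorem. ∎
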